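# Recognition and Complexity of Segment Visibility Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *segment visibility graph* is obtained from a set of disjoint line segments in the plane. Its vertices are the endpoints, and two of them are adjacent if they belong to the same segment or if no segment obstructs the view between them.

We prove that recognizing these graphs is complete for the existential theory of the reals. This settles a longstanding problem for which, to our knowledge, not even NP-hardness was known. The result holds with or without a general position assumption, and whether or not the input says which edges are the segments. The proof adapts the method of Cardinal and Hoffmann for point visibility graphs, in which a graph forces a line arrangement into each of its realizations. We replace their forced collinearities by a parity condition that forces a vertex to one side of a sightline.

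We also obtain segment visibility graphs whose realizations on a grid need coordinates of doubly exponential size.

## 1 Introduction

Disjoint line segments are among the simplest obstacles in the plane. A shortest path that avoids them bends only at their endpoints, so it can be found in the graph that records which endpoints see each other. Quadratic-time algorithms for constructing this graph have been known since the 1980s [1, 16].

Let $S$ be a finite set of pairwise disjoint closed segments. The *segment visibility graph* (SVG) of $S$, also called its *endpoint visibility graph*, has the endpoints of the segments as vertices. Two endpoints are adjacent if they bound a segment of $S$, or if the open segment between them meets no segment of $S$.

The *recognition* problem asks whether a given abstract graph is isomorphic to an SVG. It is Open Problem 12 in the arXiv version of the survey of Ghosh and Goswami [6], whose definition we follow.

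### 1.1 Our results

We show that SVG recognition is complete for $\exists\mathbb R$, the class of problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals [13, 14]. One has $\mathrm{NP}\subseteq\exists\mathbb R\subseteq\mathrm{PSPACE}$ [3]. In particular the problem is NP-hard, and SVGs have no characterization by polynomial-time checkable certificates unless $\mathrm{NP}=\exists\mathbb R$.

The reduction does not depend on the details of the model. Its positive instances are realized by disjoint segments with no three endpoints collinear. Its negative instances cannot be realized even if the obstacles may form an arbitrary plane straight-line graph. Every class of visibility graphs between these two is therefore $\exists\mathbb R$-hard to recognize.

We also show that some SVGs on $N$ vertices need integer coordinates of size $2^{2^{\Omega(\sqrt N)}}$. Hence the *reconstruction* problem, Open Problem 14 in [6], has no polynomial-time algorithm that writes its coordinates in binary.

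### 1.2 Related work and connections

Everett, Hoàng, Kilakos and Noy [5] characterized the SVGs without a $K_5$ minor. They showed that these are exactly the planar SVGs, and that they can be recognized in polynomial time. Hoffmann and Tóth [8] proved that the visibility graph of segments that are not all collinear is Hamiltonian.

For *point* visibility graphs, recognition was shown to be NP-hard by Roy [12] and $\exists\mathbb R$-complete by Cardinal and Hoffmann [4]. Our strategy comes from [4]: surround an arrangement with auxiliary vertices so that the abstract graph alone forces the arrangement to appear, and then apply Mnëv's universality theorem [11, 15]. Our Lemma 2 is the analogue of their first lemma. Their *fan* construction relies on points being hidden by exact collinearity. Segments hide points without any collinearity, so we need a different forcing mechanism.

For polygons with holes, $\exists\mathbb R$-completeness was proved by Hoffmann and Merckx [9] and by Boomari, Ostovari and Zarei [2]. From [2] we borrow the idea of thickening each line into a thin convex polygon whose vertices form a clique. That reduction supplies the boundaries of the holes as part of the input. In our problem the obstacles enclose no region, and a realization may use any perfect matching of the graph as its obstacles.

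Certifying a line arrangement by points on prescribed sides of its lines is a known technique; see McDiarmid and Müller [10]. Our parity argument is in the spirit of the usual proof of Sperner's lemma.

### 1.3 Outline of the paper

Section 2 gives conditions on a graph that fix the convex hull of every realization and place a vertex on a given side of a chord. Section 3 associates a graph with each simple pseudoline arrangement and verifies these conditions for it. In Section 4 we prove that this graph is an SVG exactly when the arrangement is stretchable. Section 5 deals with realizations on a grid.

### 1.4 Notation

Let $(P,S)$ be a plane straight-line graph with vertex set $P$ and edge set $S$. Its *visibility graph* joins $x,y\in P$ if $xy\in S$, or if the open segment $xy$ avoids both $P$ and the segments of $S$. If this graph is $G$, we call $(P,S)$ a *weak realization* of $G$. It is a *realization* if $S$ is a perfect matching, and it is in *general position* if no three points of $P$ are collinear. We identify vertices with their points.

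A *triangle of $G$* is a cycle of length three. A *sum* of cycles is the symmetric difference of their edge sets. Two segments *cross* if they meet in a single point that is interior to both.

## 2 Visibility graphs preserving sides of lines

The statements of this section hold for all weak realizations, so we never have to find out which edges are obstacles.

### 2.1 Preliminary observations

**Observation 1.** *Let $(P,S)$ be a weak realization of a graph $G$ that contains a triangle, and let $e$ be an edge of $G$. Then $\operatorname{conv}P$ has a triangulation with vertex set $P$ that contains $e$ and is a subgraph of $G$.*

*Proof.* The points are not all collinear, since otherwise $G$ would be a path. The plane straight-line graph $(P,S\cup\{e\})$ therefore extends to a triangulation. Each added edge avoids $P$ and $S$ except at its endpoints, so it belongs to $G$. ∎

**Lemma 2.** *An edge that lies in exactly one triangle of $G$ lies on the boundary of the convex hull in every weak realization.*

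*Proof.* Otherwise it borders two faces of the triangulation from Observation 1, and both are triangles of $G$. ∎

### 2.2 Frames

A *frame* of $G$ is a cycle $H$ each of whose edges lies in exactly one triangle of $G$.

**Corollary 3.** *In every weak realization, a frame is the boundary of the convex hull, and all other vertices are interior.*

*Proof.* The points of $P$ on the boundary divide it into a cycle of segments. An edge of $H$ lies on the boundary and has no point of $P$ in its interior, so it is one of these segments. A cycle contains no other cycle. ∎

A *chord* of $H$ is an edge of $G$ between two nonconsecutive vertices of $H$. Together with $H$ it forms two further cycles, which we call its *halves*. By Corollary 3, the chord cuts the convex hull into two convex polygons bounded by these halves.

We say that a half $Z$ *surrounds* a vertex $u\notin H$ if $Z$ is not a sum of triangles of $G-u$. This is a property of the abstract graph.

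**Lemma 4.** *If $Z$ surrounds $u$, then in every weak realization $u$ lies in the interior of the polygon bounded by $Z$.*

*Proof.* Apply Observation 1 to the chord. The faces of the triangulation inside $Z$ are triangles of $G$, and their sum is $Z$. Hence one of them has $u$ as a vertex. The boundary of the polygon contains only vertices of $H$, so $u$ is interior. ∎

## 3 Stretchability and its encoding

### 3.1 Pseudoline arrangements

A *simple arrangement* $\mathcal A$ consists of $n$ simple arcs, the *pseudolines*, running through a closed disk between $2n$ distinct boundary points. Any two meet exactly once and cross there, and no three have a common point. We assume $n\ge3$.

Denote the *ends* of the pseudolines by $v_1,\dots,v_{2n}$ in cyclic order, with indices modulo $2n$. Pseudoline $i$ joins $v_i$ to $v_{i+n}$. The arrangement is specified by the order of the crossings along each pseudoline. It is *stretchable* if there are straight chords of a convex region with the same cyclic order of ends and the same orders of crossings.

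**Theorem 5** (Mnëv [11], Shor [15]; see also [13]). *Deciding whether a simple arrangement is stretchable is $\exists\mathbb R$-complete.*

The *nodes* of $\mathcal A$ are its crossings and ends. They divide the pseudolines into $n^2$ *pieces*. The pseudolines divide the disk into closed *cells*. We use the standard facts that every cell is a topological disk, and that its boundary contains at least one crossing, at most one piece of each pseudoline, and at most one arc of the boundary circle.

### 3.2 The graph of an arrangement

A *flag* is a triple $a=(v,e,F)$, where $e$ is a piece, $v$ is one of its two nodes, and $F$ is one of its two cells. We write $a^*$ for the flag with the same node and piece but the other cell.

Two flags of the same cell are *mates* if they have the same crossing as their node, or if their nodes are the two ends on the cell's boundary arc. Every flag has exactly one mate.

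There are two flags at the end $v_k$. We call them $p_k$ and $q_k$, where the cell of $p_k$ contains the arc $v_kv_{k+1}$. Thus $p_k^*=q_k$, and $p_k$ and $q_{k+1}$ are mates.

The graph $G_{\mathcal A}$ has two vertices for every flag $a$: a *gate*, also written $a$, and a *post* $a'$. Both inherit the node, piece, pseudoline and cell of the flag. There are $8n^2$ vertices. The following pairs are adjacent:

- **(E1)** any two gates on the same pseudoline;
- **(E2)** any two gates at the same crossing;
- **(E3)** any two posts in the same cell;
- **(E4)** any two of $a,a',b,b'$, where $a$ and $b$ are mates;
- **(E5)** any two vertices on the same piece and at different nodes;
- **(E6)** $p_kp_{k+1}$, $\;p_k'q_k$ and $p_k'q_k'$, for every $k$.

Note that $p_k$ and $q_k'$ are not adjacent.

The intended obstacles form a perfect matching $M_{\mathcal A}$. It consists of the *caps* $ab$, where $a,b$ are mates, and the *walls* $a'b'$, where $a,b$ share their piece and their cell. Figure 1 shows the intended picture.

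```
        \             chamber             /
         a'----------- wall ------------b'
          \                             /
           a                           b
   room              corridor               room
           a*                          b*
          /                             \
         a*'---------- wall -----------b*'
        /             chamber             \
```

**Figure 1:** A horizontal piece between two crossings. The slanted segments are caps. Each wall stops just short of two caps.

**Lemma 6.** *The cycle $H=p_1p_2\cdots p_{2n}$ is a frame of $G_{\mathcal A}$.*

*Proof.* The neighbors of $p_k$ outside its own pseudoline are $p_{k-1},p_{k+1},q_{k+1},q'_{k+1}$. A common neighbor of $p_k$ and $p_{k+1}$ lies outside the pseudoline of at least one of them. It is therefore among
$$p_{k-1},\quad q_{k+1},\quad q'_{k+1},\quad p_{k+2},\quad q_{k+2},\quad q'_{k+2}.$$
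Since $n\ge3$, any three consecutive ends belong to different pseudolines. Hence $p_{k-1}$ is not adjacent to $p_{k+1}$, and the last three vertices are not adjacent to $p_k$. Also $q'_{k+1}$ is not adjacent to $p_{k+1}$. This leaves $q_{k+1}$, which is adjacent to both. ∎

Call an edge a *cell edge* if it joins a post to a vertex on another pseudoline. Such an edge comes from (E3) or (E4), so its two vertices have the same cell.

**Lemma 7.** *The vertices of a triangle of $G_{\mathcal A}$ lie in one cell, or lie on one pseudoline, or are gates at one crossing, or are $p_k,q_{k+1},p_{k+1}$ for some $k$.*

*Proof.* Suppose first that the triangle $xyw$ has a cell edge $xy$, where $x$ is a post in the cell $F$. Assume that $w$ is not in $F$. Then $xw$ comes from (E5) or (E6), so $w$ is on the piece of $x$. Thus $w$ and $y$ have different pseudolines and different cells. It follows that both are gates, and that $wy$ comes from (E2) or belongs to $H$. Since $y$ is a gate, the flags of $x$ and $y$ are mates.

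If $wy$ comes from (E2), then $x$ and $w$ are at the same crossing, which neither (E5) nor (E6) allows. If $wy\in H$, then $y=p_k$, $x=q'_{k+1}$ and $w=p_{k+1}$ for some $k$, and again $xw$ is not an edge. So the triangle lies in $F$.

Now suppose that the triangle has no cell edge and does not lie on one pseudoline. Then some vertex $w$ has both other vertices outside its pseudoline, and all three are gates. If $w$ is at a crossing, the other two are at the same crossing. We cannot have $w=q_k$, because $p_{k-1}$ is the only gate adjacent to $q_k$ outside its pseudoline. If $w=p_k$, the other two are among $p_{k-1},p_{k+1},q_{k+1}$, and of these only the last two are adjacent. ∎

By (E1), each $p_ip_{i+n}$ is a chord of $H$. For $1\le k\le 2n$, let $Z_k$ be the half $p_kp_{k+1}\cdots p_{k+n}$. Let $D_k$ be the part of the disk bounded by the pseudoline from $v_k$ to $v_{k+n}$ and the boundary arc through $v_k,v_{k+1},\dots,v_{k+n}$. For each cell $F$, fix a gate $c_F$ in $F$ whose node is a crossing.

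**Lemma 8.** *If $F\subseteq D_k$, then $Z_k$ surrounds $c_F$.*

*Proof.* Give each flag $a$ a *station* $s(a)=s(a^*)$. If the node of $a$ is an end, the station is that end. Otherwise it is an interior point of the piece of $a$, close to the node.

Let $v$ be the node of $c_F$. Map each vertex of $G_{\mathcal A}-c_F$ to its station, and map each edge to a path as follows.

- An edge within a pseudoline follows that pseudoline.
- An edge from (E2) between different pseudolines follows the two pieces through their crossing.
- The edges $p_jp_{j+1}$ and $p_jq_{j+1}$ follow the boundary arc $v_jv_{j+1}$.
- A cell edge follows the boundary of its cell. If that cell is $F$, it takes the way that avoids $v$.

Let $z$ be an interior point of $F$. We claim that the image of every triangle of $G_{\mathcal A}-c_F$ lies in a contractible set avoiding $z$. For the last three types in Lemma 7, this set is a pseudoline, a cross around a crossing, or a boundary arc.

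It remains to consider a triangle in one cell $F'$. Each of its edges is a cell edge, an edge within a piece, or a cap, so its image lies in $\partial F'$. If $F'\ne F$, the disk $F'$ is the required set. If $F'=F$, the only such edge that could pass through $v$ is the cap at $c_F$, which has been deleted. The image then lies in the arc $\partial F\setminus\{v\}$. This proves the claim.

Every triangle thus has winding number zero around $z$. Modulo 2, the winding number is additive under sums of cycles, since it counts, edge by edge, the crossings with a fixed generic curve from $z$ to the outside of the disk. The image of $Z_k$ is $\partial D_k$, which winds once around $z$. Hence $Z_k$ is not a sum of triangles of $G_{\mathcal A}-c_F$. ∎

## 4 $\exists\mathbb R$-completeness of SVG recognition

We first extract a line arrangement from an arbitrary weak realization.

**Lemma 9.** *In every weak realization of $G_{\mathcal A}$, the chords $p_ip_{i+n}$ form a stretching of $\mathcal A$.*

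*Proof.* By Lemma 6 and Corollary 3, the cycle $H$ bounds the convex hull. The chords therefore have the right cyclic order of ends, and they cross pairwise. Let $\ell_i$ be the line through $p_i$ and $p_{i+n}$. Identify its two sides with the two sides of pseudoline $i$ by matching $Z_i$ with $D_i$. By Lemmas 4 and 8, the point $c_F$ lies strictly on the side of $\ell_i$ prescribed by $F$, for all $F$ and $i$.

Take distinct $i,j,k$, and consider the four cells around the crossing of pseudolines $i$ and $j$. Their points $c_F$ lie in the four open quadrants of $\ell_i$ and $\ell_j$, so their convex hull contains $\ell_i\cap\ell_j$. All four cells lie on the same side of pseudoline $k$. Hence $\ell_i\cap\ell_j$ lies strictly on the corresponding side of $\ell_k$.

Along pseudoline $i$, starting at $v_i$, the crossing with $j$ precedes the crossing with $k$ exactly when it lies on the same side of $k$ as $v_i$. The same rule holds for the chords, so the orders of crossings agree. ∎

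For the converse we must obtain the same graph from every stretching, whatever its lengths and angles.

**Lemma 10.** *If $\mathcal A$ is stretchable, then $G_{\mathcal A}$ has a realization in general position whose segments are the edges of $M_{\mathcal A}$.*

*Proof.* Extend a stretching to lines $\ell_1,\dots,\ell_n$, and scale it so that all crossings lie inside the unit circle. Take the ends $v_k$ on this circle, and let $\Pi$ be their convex hull. We use three small parameters $\delta,\varepsilon,\gamma$, chosen in this order.

**Step 1: stations and posts.** Place the stations as in Lemma 8. The four stations around a crossing span a convex quadrilateral. The stations of a cell $F$ span a convex polygon $Q_F$. Its sides alternate between parts of pieces and *cap sides*, which join the stations of mates. These quadrilaterals and polygons tile $\Pi$.

Put $h(x)=2-\|x\|^2$. For each flag $a$, with line $\ell_i$ and cell $F$, we define a vector $d_a$. If $a=p_k$, let $d_a=0$. Otherwise, choose its length so that $s(a)+d_a$ has distance $h(s(a))$ from $\ell_i$, and choose its direction as follows:

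- if $a$ is at a crossing, $d_a$ points from $s(a)$ along its cap side;
- if $a=q_k$, then $d_a$ points from $v_k$ into the interior of $Q_F$.

Let $R_a$ be the ray starting at $d_a$ with direction $s(b)-s(a)$, where $b$ is the mate of $a$. In the direction normal to $\ell_i$, the rays $R_a$ and $R_{a^*}$ have disjoint projections. So a ray from $d_a$ parallel to $\ell_i$ misses $R_{a^*}$, and so does every ray from $d_a$ with a sufficiently close direction.

Put the post $a'$ on the cap side of $a$, at distance between $\delta$ and $2\delta$ from $\ell_i$. The walls cut $Q_F$ into a convex *chamber*, whose vertices are the posts of $F$, and one thin convex quadrilateral for each piece of $F$. For small $\delta$ we have the following two properties.

**(A)** Let $x$ be a post on the piece of $a$, at the other node. The ray from $d_a$ with direction $x-s(a)$ misses $R_{a^*}$ and is not parallel to it.

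**(B)** Take two posts on the same piece but in different cells, either at different nodes or at the same end. The segment between them crosses the piece strictly between its two stations.

In (B), the crossing point stays away from both stations in the first case. In the second case it is an interior point of $\Pi$ close to the end.

We choose the stations near crossings one at a time, and later the posts one at a time. Each can slide along a line, so it can avoid all other lines spanned by earlier points. This gives a third property.

**(C)** Three distinct points among the stations and posts are collinear only if they lie on one line $\ell_i$ or on one cap side.

**Step 2: opening the stations.** Put the gate $p_k$ at $v_k$. Put every other gate $a$ within distance $\varepsilon^2$ of $s(a)+\varepsilon d_a$, with no three gates collinear. Draw the caps between the gates. Move each post by $O(\varepsilon)$ to a generic point of its cap, and redraw the walls. Now three vertices are collinear only if they lie on one cap. All assertions below hold for sufficiently small $\varepsilon$, and "limit" refers to $\varepsilon\to0$.

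The caps are pairwise disjoint, since the two caps at a station are separated by a parallel to its line. Call the short segments $aa^*$ *slits*. The caps, walls and slits divide $\Pi$ into four kinds of faces:

- a convex chamber for each cell;
- a *room* for each crossing, which is a convex octagon obtained, up to the $\varepsilon^2$ perturbation, by cutting the corners off the quadrilateral around the crossing;
- a *rim triangle* $p_kq_{k+1}p_{k+1}$ for each $k$;
- a *corridor* for each piece, whose boundary contains the eight vertices on that piece.

Each cap has a chamber on one side and a room or rim triangle on the other.

Let $x,y$ be vertices that do not lie on a common cap. Call the pair *clear* if the segment $xy$ crosses no cap or wall and the following *side condition* holds: whenever one of the two is a post, the other lies on the chamber side of the line through that post's cap. Steps 3 and 4 show that the clear pairs are exactly the edges of $G_{\mathcal A}$ not covered by (E4).

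**Step 3: these edges are clear.** For (E2) and (E3) this follows from the convexity of rooms and chambers.

For (E1), let $t$ be a coordinate along $\ell_i$ and let $f$ be the signed distance from $\ell_i$. Use the affine coordinates $(t,f/\varepsilon)$. A gate with station $s$ on $\ell_i$ tends to $(t(s),\pm h(s))$, except that $p_i$ and $p_{i+n}$ tend to $(t(s),0)$. The function $h$ is positive and strictly concave on $\ell_i\cap\Pi$, and only two gates lie over each end. Hence these limit points are the vertices of a convex polygon.

The cap at such a gate tends to a vertical ray, pointing to the side on which its cell lies. This direction is outside the closed angle of the limit polygon at that vertex. That includes the vertex $p_k$, whose cap points away from $q_k$. So these caps meet the convex hull of the gates of $\ell_i$ only in the gates themselves. All other caps and all walls stay at positive distance from $\ell_i\cap\Pi$. Thus the pairs in (E1) are clear.

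Next consider two posts in different cells that are joined by (E5) or (E6). By (B), the limit segment runs through the two thin quadrilaterals along their piece. It meets caps and walls only at its endpoints, and it satisfies the side condition strictly. Hence the pair is clear.

Now let a post $x$ and a gate $a$ be joined by (E5). The limit of $xa$ is a diagonal of a thin quadrilateral, so the side condition holds. A cap or wall containing $x$ or $a$ cannot cross $xa$. The only other one that comes close to $xa$ is the cap of $a^*$. Magnify the picture by $1/\varepsilon$, with origin $s(a)$. This cap tends to $R_{a^*}$, and the segment from $a$ to $x$ tends to the ray in (A). So the two do not cross.

The edge $p_kp_{k+1}$ is a side of $\Pi$ and is therefore clear. Finally, every cap or wall that comes close to $p_k'q_k$ contains $p_k'$ or $q_k$. The side condition holds for this pair because $d_{q_k}$ points into the interior of $\Pi$, while the cap of $p_k$ starts at $v_k$ and tends to a side of $\Pi$.

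**Step 4: clear pairs are edges.** Let $x,y$ be clear. The open segment $xy$ contains no vertex.

Suppose that it crosses the slit at a station $s$. Then neither $x$ nor $y$ is a gate of this slit, so their limit positions differ from $s$. Since $\varepsilon$ is small, $s$ lies strictly between these limit positions. A station is never interior to a cap side. By (C), the three points lie on some $\ell_i$, so $x$ and $y$ are gates joined by (E1).

Otherwise $xy$ lies in a single closed face. If this is a chamber, the pair is in (E3). If it is a room or a rim triangle, the side condition excludes posts, and the gates of such a face are pairwise adjacent.

In a corridor, the only nonadjacent pairs are $a'a^*$ and $a'(a^*)'$ with $a$ at a crossing, and $q_k'p_k$. In each of them, the second vertex lies on the room or rim triangle behind the cap of the first. These pairs violate the side condition.

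**Step 5: detaching the walls.** Shorten every wall at both endpoints, so that each post is at distance $\gamma$ from the line of its cap. For small $\gamma$, all noncollinear triples keep their orientation, and the four vertices that lay on a cap now span a trapezoid. So the segments are pairwise disjoint and their endpoints are in general position. The segments meet each trapezoid only in its cap and its two posts, which gives the edges (E4).

Let $x,y$ be any other pair, and let $\sigma$ be a segment having neither as an endpoint. If neither lay on $\sigma$ before the shortening, then the four orientations that decide whether $xy$ crosses $\sigma$ are unchanged. If $x$ was a post on the cap $\sigma$, then $xy$ now crosses $\sigma$ exactly when $y$ is not on the chamber side of $\sigma$. Thus $x$ and $y$ are now adjacent exactly when they formed a clear pair, and the visibility graph is $G_{\mathcal A}$. ∎

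**Theorem 11.** *Recognizing segment visibility graphs is $\exists\mathbb R$-complete. This remains true if general position is required, if the matching formed by the segments is part of the input, or both.*

*Moreover, recognition is $\exists\mathbb R$-hard for every class of weakly realizable graphs that contains all graphs with a realization in general position.*

*Proof.* The graph $G_{\mathcal A}$ and the matching $M_{\mathcal A}$ can be computed from $\mathcal A$ in polynomial time. If $\mathcal A$ is stretchable, Lemma 10 gives a realization in general position with this matching. If it is not, Lemma 9 shows that there is no weak realization. All the hardness claims now follow from Theorem 5.

For membership, use two real variables for each vertex, and one variable restricted to $\{0,1\}$ for each edge to select the segments. We require that the points are distinct, that the selected edges form a perfect matching of disjoint segments, and that an unselected pair is adjacent exactly when its open segment misses all selected segments. Whether two segments meet is expressed by a quantifier-free formula of constant size, and so is collinearity of three points. Each variant is therefore described by an existential formula of polynomial size. ∎

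**Remark 12.** Some authors allow a sightline to touch segments as long as it crosses none. SVG recognition is $\exists\mathbb R$-complete under this convention too. Membership is proved in the same way, and Lemma 10 is unaffected. To adapt Lemma 9, note that the vertices lying on an edge are now pairwise adjacent.

Suppose that an edge $xy$ of $H$ has a vertex $w$ in its interior. Then $w$ is the only common neighbor of $x$ and $y$. If there are vertices on both sides of the line $xy$, choose a side that the segment at $w$ does not enter. Shorten that segment slightly, or discard it together with $w$ if it lies within $xy$, and triangulate with $xy$ as an edge. The apex over $xy$ on the chosen side is a second common neighbor, a contradiction. So the edges of $H$ still lie on the boundary of the hull.

No $p_j$ is adjacent to both vertices of an edge of $H$ or of a chord $p_ip_{i+n}$. Hence $H$ is the whole boundary, and the chords pass through the interior. Subdividing a half at the vertices on its edges changes it by a sum of collinear triangles, so the proof of Lemma 4 still places $c_F$ in the closed polygon. Finally, $c_F$ is adjacent to no $p_j$ outside its own pseudoline. It therefore lies on no edge of $H$ and on at most one chord, and a nearby point can take its place in Lemma 9.

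## 5 Visibility graphs of segments on a grid

A realization in general position can be perturbed to have rational coordinates, and then scaled to the integer grid. We show that this grid may have to be very large.

We use a theorem of Goodman, Pollack and Sturmfels [7]. There is a constant $c>0$ such that, for all large $n$, some configuration of $n$ points in general position in the plane has the following property: every integer configuration with the same orientations of triples has a coordinate of absolute value at least $2^{2^{cn}}$.

**Theorem 13.** *For infinitely many $N$, there is an SVG on $N$ vertices that can be realized on the integer grid, but only with a coordinate of absolute value $2^{2^{\Omega(\sqrt N)}}$.*

*Proof.* Let $(x_i,y_i)$, $1\le i\le n$, be such a configuration, rotated so that the $x_i$ are distinct. The zero sets of the functions $f_i(X,Y)=x_iX+Y+y_i$ form a simple arrangement $\mathcal A$. It has a cell $F$ in whose interior all $f_i$ are positive. By Lemma 10, the graph $G_{\mathcal A}$, which has $N=8n^2$ vertices, can be realized on the grid.

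Consider any realization with integer coordinates in $[-K,K]$. The line through $p_i$ and $p_{i+n}$ is the zero set of the affine function
$$g_i(z)=\pm\det(p_i-z,\;p_{i+n}-z).$$
Choose the sign so that $w_i=g_i(c_F)$ is positive. Then $w_i$ is an integer of size at most $4K^2$. The linear coefficients $\alpha_i,\beta_i$ of $g_i$ are integers of absolute value at most $2K$.

The determinant of the coefficient vectors of $g_i,g_j,g_k$ equals
$$(\alpha_i\beta_j-\alpha_j\beta_i)\cdot g_k(\ell_i\cap\ell_j).$$
By Lemma 9, these lines form a stretching of $\mathcal A$. This determines the sign of the second factor. The cyclic order of the ends determines the sign of the first, up to a reflection of the whole picture. So, up to one global sign, these determinants have the same signs as those of the $f_i$.

Replacing the constant coefficient of every $g_i$ by $w_i$ does not change the determinants. Put $W=w_1\cdots w_n$. The integer points $(W/w_i)(\alpha_i,\beta_i)$ then have the orientations of the original configuration or of its mirror image. Their coordinates are at most $(2K)^{2n}$ in absolute value. Hence $(2K)^{2n}\ge2^{2^{cn}}$, which gives $K\ge2^{2^{\Omega(n)}}$. ∎

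**Corollary 14.** *Every rational realization of these graphs needs $2^{\Omega(\sqrt N)}$ bits when numerators and denominators are written in binary.*

*Proof.* If a realization takes $B$ bits, multiplying it by the product of all denominators gives an integer realization with coordinates of absolute value at most $2^B$. ∎

## References

1. T. Asano, T. Asano, L. Guibas, J. Hershberger, H. Imai. Visibility of disjoint polygons. *Algorithmica* 1 (1986), 49–63.
2. H. Boomari, M. Ostovari, A. Zarei. Recognizing visibility graphs of polygons with holes and internal-external visibility graphs of polygons. arXiv:1804.05105.
3. J. Canny. Some algebraic and geometric computations in PSPACE. *Proc. STOC 1988*, 460–467.
4. J. Cardinal, U. Hoffmann. Recognition and complexity of point visibility graphs. *Discrete Comput. Geom.* 57 (2017), 164–178. arXiv:1503.07082.
5. H. Everett, C. T. Hoàng, K. Kilakos, M. Noy. Planar segment visibility graphs. *Comput. Geom.* 16 (2000), 235–243.
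6. S. K. Ghosh, P. P. Goswami. Unsolved problems in visibility graphs of points, segments, and polygons. *ACM Comput. Surv.* 46(2) (2013). arXiv:1012.5187.
7. J. E. Goodman, R. Pollack, B. Sturmfels. The intrinsic spread of a configuration in $\mathbb R^d$. *J. Amer. Math. Soc.* 3 (1990), 639–651.
8. M. Hoffmann, C. D. Tóth. Segment endpoint visibility graphs are Hamiltonian. *Comput. Geom.* 26 (2003), 47–68.
9. U. Hoffmann, K. Merckx. A universality theorem for allowable sequences with applications. arXiv:1801.05992.
10. C. McDiarmid, T. Müller. Integer realizations of disk and segment graphs. *J. Combin. Theory Ser. B* 103 (2013), 114–143.
11. N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Math. 1346 (1988), 527–543.
12. B. Roy. Point visibility graph recognition is NP-hard. arXiv:1406.2428.
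13. M. Schaefer. Complexity of some geometric and topological problems. *Proc. Graph Drawing 2009*, LNCS 5849, 334–344.
14. M. Schaefer, J. Cardinal, T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006.
15. P. W. Shor. Stretchability of pseudolines is NP-hard. In *Applied Geometry and Discrete Mathematics*, DIMACS Series 4 (1991), 531–554.
16. E. Welzl. Constructing the visibility graph for $n$ line segments in $O(n^2)$ time. *Inform. Process. Lett.* 20 (1985), 167–171.
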